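\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\cp}{{\curlywedge}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{{\sc A Characterization of Model Multi-colour Sets\\ in Locally Compact Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
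\maketitle

\begin{abstract}
Lee and Moody showed that a repetitive Meyer multi-colour set in a compactly generated Abelian group is a regular model set exactly when its local hull maps continuously, and almost everywhere one-to-one, onto its autocorrelation hull. We prove this characterization in every $\sigma$-compact locally compact group, amenable or not, and without assuming repetitivity or relative denseness. We then show by an example on the real line that the remaining hypothesis, the Meyer property, cannot be weakened to finite local complexity.
\end{abstract}

\section{Introduction}

A model set in a group $G$ is made by taking a lattice in a product $G\times H$, keeping the points whose second coordinate falls in a window, and projecting them to $G$. The construction needs no commutativity. Bj\"orklund, Hartnick and Pogorzelski \cite{BHP} have developed it in general locally compact groups, where it gives aperiodic sets in nilpotent and semisimple groups, including non-uniform ones that have arbitrarily large holes. In every setting there is the same inverse problem: to decide from a point set alone whether such a group $H$, lattice and window exist.

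For Abelian groups an answer comes from comparing two topologies. In the local topology two sets are close if, after a small shift, they coincide on a large region. In the autocorrelation topology they are close if, after a small shift, they differ on a set of small density. The orbit of a multi-colour set (a \emph{multi-set}) $\Lb$ thus has two completions, $\X(\Lb)$ and $\A(\Lb)$. Lee and Moody \cite[Theorem 1.1]{LM}, building on work with Baake and Lenz \cite{BLM}, proved that a repetitive Meyer multi-set in a compactly generated Abelian group is a regular model multi-set if and only if there is a continuous $G$-map $\X(\Lb)\to\A(\Lb)$ that is one-to-one almost everywhere.

Here we determine which of these hypotheses are needed. We define $\A(\Lb)$ for any $\sigma$-compact locally compact group, using a random walk to measure density when there are no averaging sets. A \emph{torus parametrization} is a continuous $G$-map $\X(\Lb)\to\A(\Lb)$ which extends the identity on the orbit of $\Lb$. Our main result is the following.

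\begin{theorem}\label{main}
Let $\Lb$ be a multi-set in a $\sigma$-compact locally compact group $G$. Then $\Lb$ (or equivalently each element of $\X(\Lb)$) is a regular model multi-set if and only if $\Lb$ is Meyer and there is a torus parametrization $\beta:\X(\Lb)\to\A(\Lb)$ which is one-to-one a.e. If $\Lb$ is also repetitive, the windows can be taken to be the closures of their interiors.
\end{theorem}

This contains the theorem of \cite{LM}. Without repetitivity the notion of a window has to be chosen with care, and Definition \ref{windows} gives the class for which both implications hold. The same proof characterizes model multi-sets that need not be regular (Corollary \ref{general}).

Both hulls make sense for any set of finite local complexity, so the statement one would most like to have is Theorem \ref{main} with finite local complexity in place of the Meyer property. That statement is false.

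\begin{theorem}\label{counter}
There is a repetitive Delone set $\Lam\subset\R$ of finite local complexity which has a torus parametrization $\X(\Lam)\to\A(\Lam)$ that is one-to-one a.e., and which is not a Meyer set. In particular it is not a model set.
\end{theorem}

For Abelian groups we also find the exact continuity condition on $\beta$ that replaces the Meyer property (Theorem \ref{exact}).

The later characterizations of model sets that we know of concern Abelian or discrete groups. Aujogue \cite{Auj1,Auj2} characterized repetitive model sets, regular or not, by almost automorphy. Lenz, Richard and Strungaru \cite{LRS} characterized regular model sets among Meyer sets, without repetitivity, by generalized almost periodicity. Both work with Abelian groups. Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ} treat almost automorphic arrays over countable discrete groups, with compact internal group. For general second countable groups, \cite{BHP} shows that the hull of a generic regular model set with aperiodic window is parametrized by the quotient of $G\times H$ by the lattice. This is a form of the `only if' part of Theorem \ref{main}, and we know of no earlier converse. Machado \cite{Mac} has related large classes of approximate lattices to model sets up to commensurability, while Hrushovski \cite{Hru} has shown that in general an approximate lattice need not be commensurable to any model set. The set in Theorem \ref{counter} is a shape deformation of the kind that Kellendonk and Sadun \cite{KS} used to show that the Meyer property is not preserved by topological conjugacy. The additional point here is to control the autocorrelation hull, which depends on exact coincidences of points.

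As in Baake and Moody \cite{BM}, we build the internal group from the autocorrelation pseudo-metric. In the Abelian case one completes a subgroup of $G$ and obtains $H$. In general the completion is only a metric space, and we obtain $H$ as a group of isometries of it. Accordingly $\A(\Lb)$ turns out to be a double coset space.

\section{Preliminaries}

Let $G$ be a $\sigma$-compact locally compact Hausdorff group, with identity $e$ and left Haar measure $\theta_G$. All measures are Radon measures. Limits are limits of nets, and we pass to subnets without comment.

A \emph{multi-set} is a tuple $\Lb=(\Lam_i)_{i\le m}$ of locally finite subsets of $G$, not all empty. The group acts on multi-sets by left translation. We write
\[
S=\supp\Lb=\bigcup_{i\le m}\Lam_i,\qquad \Delta=S^{-1}S .
\]
We say that $\Lb$ has \emph{finite local complexity} (FLC) if $\Delta$ is locally finite, and that $S$ is \emph{relatively dense} if $G=SC$ for a compact set $C$.

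\begin{defi}
{\em $\Lb$ is \emph{Meyer} if $\Delta^2\subset s^{-1}SF$ for some $s\in S$ and some finite $F\subset G$.}
\end{defi}

Our statements are invariant under translation of $\Lb$, so we always arrange that $s=e$. Then $S\cup S^{-1}\subset\Delta$ and $\Delta^2\subset SF\subset\Delta F$. By induction there are finite sets $F_k$ with
\begin{equation}\label{meyer}
\Delta^k\subset SF_k\qquad(k\ge1).
\end{equation}
In particular every $\Delta^k$ is locally finite. Conversely, a relatively dense $S$ containing $e$ is Meyer as soon as $\Delta^3$ is locally finite. For Abelian $G$ and relatively dense $S$ our condition is the usual one, $S-S\subset S+F$.\footnote{In \cite{LM} this is required of each $\Lam_i$ separately. For repetitive $\Lb$ it then holds for $S$: each $\Lam_i$ contains a translate of one relatively dense set of return vectors, and is covered by finitely many such translates.}

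\begin{defi}
{\em A \emph{cut and project scheme} (CPS) over $G$ consists of a $\sigma$-compact locally compact group $H$ and a discrete subgroup
\[
\Lt=\{(l,\phi(l)):l\in L\}\subset G\times H,
\]
where $L$ is a subgroup of $G$ and $\phi:L\to H$ is a homomorphism with dense image, such that $\T=(G\times H)/\Lt$ has a $(G\times H)$-invariant probability measure $\theta_\T$.}
\end{defi}

The group $L$ is countable, $G$ and $H$ are unimodular, and every $G$-orbit in $\T$ is dense. We normalize the Haar measure $\theta_H$ so that $\theta_\T$ is the quotient of $\theta_G\otimes\theta_H$. For $B\subset H$ and $y=(g,h)\Lt\in\T$ put
\[
\cp(B)=\phi^{-1}(B),\qquad
\cp_y(B)=g\,\cp(h^{-1}B)=\{x\in G:(x,b)\in y\text{ for some }b\in B\}.
\]
Since $\phi(L)$ is dense,
\begin{equation}\label{dense}
\cp(U)\subset\cp(W),\quad U\text{ open},\quad W\text{ closed}\quad\Longrightarrow\quad U\subset W .
\end{equation}

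\begin{defi}\label{windows}
{\em A \emph{system of windows} consists of open sets $U_i$, not all empty, and compact sets $W_i\supset U_i$ in $H$ $(i\le m)$, such that each $W_i\setminus U_i$ is nowhere dense and
\begin{equation}\label{irred}
\big(kU_i\subset W_i,\ U_i\subset kW_i\ \text{ for all }i\big)\ \Longrightarrow\
\big(kU_i=U_i,\ kW_i=W_i\ \text{ for all }i\big)
\end{equation}
for every $k\in H$. We call $\Lb$ a \emph{model multi-set} if, for some CPS, some system of windows and some $y\in\T$,
\begin{equation}\label{sandwich}
\cp_y(U_i)\subset\Lam_i\subset\cp_y(W_i)\qquad(i\le m).
\end{equation}
It is \emph{regular} if the windows can be chosen with $\theta_H(W_i\setminus U_i)=0$ for all $i$.}
\end{defi}

We write $U=\bigcup U_i$, $W=\bigcup W_i$ and $\partial=\bigcup(W_i\setminus U_i)$. The windows in \cite{LM} satisfy $U_i=W_i^\circ$ and $W_i=\overline{U_i}$, and for these (\ref{irred}) holds automatically. In general (\ref{irred}) plays the role of irredundancy; compare the Haar periods of \cite{KR2}. It cannot be left out of Theorem \ref{main}. For example, take $G=\Z$, $H=W=\R/\Z$, $U=H\setminus\{0\}$ and $\phi(n)=n\sqrt2$. Then $\cp(U)=\Z\setminus\{0\}$ has an infinite local hull, while its autocorrelation hull is a point.

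Given a model multi-set, we can translate it and its windows so that $e\in S$ and $y=\Lt$. The compact set $(W^{-1}W)^2$ lies in $U\phi(F)$ for some finite $F\subset L$, so $\Delta^2\subset\cp(U)F\subset SF$. Thus \emph{model multi-sets are Meyer}.

\medskip

Next we need a way to measure density. Call $E\subset G$ \emph{translation bounded} if $\sup_g\sharp(E\cap gC)<\infty$ for every compact $C$. This holds for supports of FLC multi-sets, and for $\cp(B)$ when $B$ is relatively compact.

\begin{defi}\label{density}
{\em An \emph{upper density} on $G$ is a monotone, subadditive, left invariant function $D$ from the translation bounded sets to $[0,\infty)$, with $D(\emptyset)=0$, such that
\begin{equation}\label{formula}
D(\cp(B))=\theta_H(B)
\end{equation}
for every CPS over $G$ and every relatively compact $B\subset H$ with null boundary.}
\end{defi}

If $G$ is Abelian and $\{A_n\}$ is a van Hove sequence, then $D(E)=\limsup_n\sharp(E\cap A_n)/\theta_G(A_n)$ is an upper density. In this case (\ref{formula}) is the classical density formula \cite{Sch1,Moo}. For general $G$, fix an absolutely continuous probability measure $\mu$ on $G$ with full support, and $f\in C_c(G)$ with $f\ge0$ and $\int f\,d\theta_G=1$. Let $\mu_n=\frac1n\sum_{k=1}^n\mu^{*k}$.

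\begin{prop}
The following formula defines an upper density on $G$:
\[
D(E)=\limsup_{n\to\infty}\ \sup_{g\in G}\int_G\sum_{x\in E}f(tgx)\,d\mu_n(t).
\]
\end{prop}

\pf Only (\ref{formula}) needs proof. We first show that a finite measure $\nu\ge0$ on $\T$ with $\mu*\nu=\nu$ is a multiple of $\theta_\T$. For second countable groups this is in \cite{BHP}.

Let $\psi\in C_c(H)$ be a probability density. The actions of $G$ and $H$ commute, so $\psi*\nu=\mu*\psi*\nu$. This measure is therefore absolutely continuous, and its density $u$ satisfies $u=\int t\cdot u\,d\mu(t)$. For $c>0$ the function $u_c=\min(u,c)$ satisfies $u_c\ge\int t\cdot u_c\,d\mu(t)$. Both sides have the same integral, so they are equal. Hence $\int\|t\cdot u_c-u_c\|_2^2\,d\mu(t)=0$, and $u_c$ is $G$-invariant. Its lift to $G\times H$ is then a function of the second variable which is invariant under the dense subgroup $\phi(L)$, so it is constant. Thus $\psi*\nu=\nu(\T)\theta_\T$, and we let $\psi$ approach the point mass at $e$.

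Now let $w\in C_c(H)$, $w\ge0$. The function $F((g,h)\Lt)=\sum_{l\in L}f(gl)w(h\phi(l))$ belongs to $C_c(\T)$ and has integral $\int w\,d\theta_H$. Put
\[
M_n=\sup_{g\in G}\int F(tg\Lt)\,d\mu_n(t)=\sup_{y\in\T}\int F(ty)\,d\mu_n(t),
\]
where the equality holds by continuity and the denseness of the orbit. Integrating over $y$ gives $M_n\ge\int w\,d\theta_H$. For any points $y_n$, each vague cluster point $\nu$ of $\mu_n*\delta_{y_n}$ has mass at most $1$ and satisfies $\mu*\nu=\nu$. So $\nu\le\theta_\T$, and $M_n\to\int w\,d\theta_H$. Approximating $\mathbf 1_B$ from above and below by functions $w$ gives (\ref{formula}). \qed

We fix any one upper density $D$. Theorem \ref{main} holds for each choice.

\section{Two dynamical hulls}

From now on,

\smallskip\noindent
\fbox{$\Lb$ is a multi-set with FLC, and $e\in S$.}
\smallskip

The \emph{local topology} has as basic neighbourhoods of a multi-set $\Gb$ the sets
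\[
\{\Gb':\Gb'\cap C=v\Gb\cap C\text{ for some }v\in V\},
\]
where $C$ is compact and $V$ is a neighbourhood of $e$. It is Hausdorff and the action of $G$ is continuous. If $\Gb^j\to\Gb$, then $\Gam_i$ consists exactly of the limits of points $x_j\in\Gam^j_i$. On multi-sets supported in one fixed locally finite set, the local topology is that of pointwise convergence.

The \emph{local hull} $\X=\X(\Lb)$ is the closure of the orbit $G\Lb$. By our convention it does not contain the empty tuple. We call $\Lb$ \emph{repetitive} if every orbit in $\X$ is dense; for relatively dense $S$ this is the usual notion. Put
\[
\Xi_i=\{\Gb\in\X:e\in\Gam_i\},\qquad \Xi=\bigcup_{i\le m}\Xi_i .
\]
On each compact set an element of $\X$ agrees with a translate of $\Lb$. So $\Xi$ is the pointwise closure of $\{s^{-1}\Lb:s\in S\}$, its elements are supported in $\Delta$, and $\Xi$ and the $\Xi_i$ are compact. The set $C\Xi$ of elements whose support meets $C$ is compact if $C$ is compact, and open if $C$ is open. Hence $\X$ is locally compact. It is compact if $S$ is relatively dense.

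\medskip

Now let $d$ be any $G$-invariant pseudo-metric on $G\Lb$, and let
\[
P_\epsilon=\{g\in G:d(g\Lb,\Lb)<\epsilon\}.
\]
We call $d$ \emph{separating} if $P_\delta\subset SS^{-1}$ for some $\delta>0$. In other words, translates that are close have a point in common.

Let $\A_d$ be the metric completion of $(G\Lb,d)$, and let $\xi\in\A_d$ be the image of $\Lb$. The group $G$ acts on $\A_d$ by isometries. We give $\A_d$ the topology in which the sets $V\cdot B(z,\epsilon)$ are basic neighbourhoods of $z$, where $V$ is an open neighbourhood of $e$ and $B(z,\epsilon)$ is the open $d$-ball. These sets are open, and the action is continuous. When we mean the finer metric topology we say `$d$-continuous', `$d$-compact', and so on.

The \emph{autocorrelation hull} $\A(\Lb)$ is $\A_d$ for the \emph{autocorrelation pseudo-metric}
\[
d(\Gb,\Gb')=\sum_{i\le m}D(\Gam_i\sd\Gam'_i).
\]
If $D(S)>0$, this is separating with $\delta=D(S)$. For Abelian $G$ and van Hove densities it is uniformly equivalent to the pseudo-metric of \cite{LM}. In that case $\A(\Lb)$ is the hull of \cite[\S3]{LM}, which is also the Hausdorff completion of $G$ for the group topology with basic neighbourhoods $V+P_\epsilon$.

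\begin{defi}
{\em A \emph{torus parametrization} is a continuous $G$-map $\beta:\X\to\A_d$ with $\beta(\Lb)=\xi$. An element of $\X$ is \emph{non-singular} if it is the only point of its fibre. We say that $\beta$ is \emph{one-to-one a.e.} if, for some $G$-invariant probability measure on $\A_d$, almost every fibre is a single point.}
\end{defi}

For Abelian $G$ the hull is a group, so any continuous $G$-map can be translated to make $\beta(\Lb)=\xi$. The invariant measure is then Haar measure.

Both halves of the proof identify $\A_d$ in the following way.

\begin{prop}\label{identify}
Let $d$ be separating, let $L$ be a subgroup containing $S$, and let $Y$ be the $d$-closure of $L\xi$, with its metric topology. Let $\phi:L\to H$ be a homomorphism to a locally compact group, with discrete graph $\Lt$. Suppose that $H$ acts on $Y$ with $\phi(l)z=lz$, and that $h\mapsto h\xi$ induces a homeomorphism $H/K\to Y$, where $K$ is compact. Then $gY$ meets $Y$ only when $g\in L$, and
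\[
\pi:\T=(G\times H)/\Lt\longrightarrow\A_d,\qquad (g,h)\Lt\longmapsto g(h^{-1}\xi),
\]
is a continuous open surjection whose fibres are the $K$-orbits. Thus $\A_d\cong K\backslash\T$, and $\A_d$ is Hausdorff.
\end{prop}

\pf We have $P_\delta\subset L$. A $d$-Cauchy sequence $g_n\xi$ eventually stays in one set $gL\xi$, so $\A_d=GY$. If $d(gz,z')<\delta$ with $z,z'\in Y$, then $d(gl\xi,l'\xi)<\delta$ for some $l,l'\in L$, and so $g\in L$. It follows that $B(z,\epsilon)\subset Y$ for $z\in Y$ and $\epsilon\le\delta$. By the definition of the topology, $(g,z)\mapsto gz$ is then a continuous open surjection $G\times Y\to\A_d$. So is $(g,h)\mapsto g(h^{-1}\xi)$. Finally, $g(h^{-1}\xi)=g'(h'^{-1}\xi)$ holds exactly when $g'=gl$ and $h'\in Kh\phi(l)$ for some $l\in L$. \qed

\section{Model multi-sets from torus parametrizations}

In this section $\Lb$ is Meyer, $d$ is separating with constant $\delta$, and $\beta:\X\to\A_d$ is a torus parametrization. Note that $P_\delta\subset\Delta^2$. Let $L=\bigcup_k\Delta^k$ be the countable group generated by $S$, and let $Y$ be the $d$-closure of $L\xi$. This is a complete separable metric space.

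\begin{prop}\label{bounded}
For all $k\ge1$ and $z\in Y$, the set $\Delta^kz$ is totally bounded in $Y$.
\end{prop}

\pf Let $0<\epsilon\le\delta$, and choose a symmetric open neighbourhood $V$ of $e$ with $V\cap\Delta^4=\{e\}$. The compact set $\beta(\Xi)$ lies in the closure of $S^{-1}\xi$, so it is covered by finitely many sets $V\cdot B(s_j^{-1}\xi,\epsilon)$ with $s_j\in S$. For $s\in S$ we thus have $d(s^{-1}\xi,vs_j^{-1}\xi)<\epsilon$ for some $j$ and some $v\in V$. Then $svs_j^{-1}\in P_\delta\subset\Delta^2$, so $v\in\Delta^4$ and $v=e$. This shows that $S^{-1}\xi$ is totally bounded.

Taking inverses in (\ref{meyer}) gives $\Delta^k\subset F_k^{-1}S^{-1}$, so each $\Delta^k\xi$ is totally bounded. If $l\in\Delta^j$, then $\Delta^kl\xi\subset\Delta^{k+j}\xi$. The general case follows because $L\xi$ is dense in $Y$ and $L$ acts by isometries. \qed

With the topology of pointwise convergence, the isometry group of $Y$ is a second countable metrizable group. Let $\phi$ be the natural homomorphism from $L$ into it. Define $H$ to be the closure of $\phi(L)$, and $K$ to be the stabilizer of $\xi$ in $H$.

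\begin{prop}\label{internal}
The group $H$ is locally compact, the map $H\to Y$, $h\mapsto h\xi$, is proper, and the hypotheses of Proposition \ref{identify} hold. Moreover $\beta(\Xi)\subset Y$, and $\beta|_\Xi$ is $d$-continuous.
\end{prop}

\pf Let $l_n\in\Delta^2$. By Proposition \ref{bounded} and a diagonal argument, there is a subsequence along which $l_nz$ and $l_n^{-1}z$ converge for all $z\in L\xi$, and hence for all $z\in Y$. The limits are mutually inverse isometries. So $\phi(\Delta^2)$ is relatively compact. The open set
\[
N=\{h\in H:d(h\xi,\xi)<\delta\}
\]
satisfies $\phi^{-1}(N)=P_\delta\subset\Delta^2$. It therefore lies in the closure of $\phi(\Delta^2)$, and $H$ is locally compact. Since $P_\delta$ is locally finite, the graph $\Lt$ of $\phi$ is discrete.

The balls $B(l\xi,\delta)$, $l\in L$, cover $Y$, and their preimages $\phi(l)N$ in $H$ are relatively compact. So $h\mapsto h\xi$ is proper, and hence closed. Its image is dense, so it is onto. Thus $K$ is compact and $H/K\to Y$ is a homeomorphism.

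The $d$-closure $Y_0$ of $S^{-1}\xi$ is $d$-compact. By Proposition \ref{identify}, $\A_d$ is Hausdorff. So $Y_0$ is closed in $\A_d$, and the two topologies agree on it. It follows that $\beta(\Xi)\subset Y_0$ and that $\beta|_\Xi$ is $d$-continuous. \qed

We use the notation $\T$, $\pi$, $\cp_y$ for these data, although we do not yet know that $\Lt$ has finite covolume. The windows are read off from $\beta$:
\begin{align*}
W_i&=\{h\in H:\text{ some }\Gb\in\beta^{-1}(h^{-1}\xi)\text{ has }e\in\Gam_i\},\\
U_i&=\{h\in H:\text{ every }\Gb\in\beta^{-1}(h^{-1}\xi)\text{ has }e\in\Gam_i\}.
\end{align*}
Both are invariant under left multiplication by $K$. Since $W_i=\{h:h^{-1}\xi\in\beta(\Xi_i)\}$, Proposition \ref{internal} shows that $W_i$ is compact. For compact $C\subset H$ let $\X_C=\beta^{-1}(C^{-1}\xi)$.

\begin{prop}\label{fibres}
Each $\X_C$ is compact, and its topology is that of pointwise convergence. The map $\beta$ is onto, each $U_i$ is an open subset of $W_i$, and for all $y\in\T$
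\begin{equation}\label{fibre}
\bigcap_{\beta(\Gb)=\pi(y)}\Gam_i=\cp_y(U_i),\qquad
\bigcup_{\beta(\Gb)=\pi(y)}\Gam_i=\cp_y(W_i).
\end{equation}
In particular, the fibre over $\pi(y)$ is a single point if and only if $\cp_y(\partial)=\emptyset$.
\end{prop}

\pf Suppose that $\beta(\Gb)=h^{-1}\xi$ and $x\in\Gam_i$. Then $x^{-1}(h^{-1}\xi)\in\beta(\Xi_i)\subset Y$. So $x\in L$, and this point equals $(h\phi(x))^{-1}\xi$. Hence $h\phi(x)\in W_i$. It follows that all elements of $\X_C$ are supported in $\cp(C^{-1}W)$. The compact set $C^{-1}W$ is covered by finitely many sets $\phi(l)N$, and $\cp(\phi(l)N)=lP_\delta$. So the elements of $\X_C$ are supported in a single locally finite set $\Delta^k$. This gives the statement about the topology.

Let $F=F_{k+1}$. For $s\in S$, (\ref{meyer}) gives $\Delta^k\subset s^{-1}SF$. Passing to pointwise limits, we get $\Delta^k\subset(\supp\Gb')F$ for every $\Gb'\in\Xi$. Now take $\Gb\in\X_C$ and $x\in\supp\Gb$, and apply this to $\Gb'=x^{-1}\Gb$ and the element $x^{-1}\in\Delta^k$. We find that $\supp\Gb$ meets $F^{-1}$. So $\X_C$ is a closed subset of the compact set $F^{-1}\Xi$.

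Let $C$ be a compact neighbourhood of $h\in H$. The closed set $\beta(\X_C)$ contains $l\xi$ whenever $\phi(l)^{-1}\in C$, so it contains $h^{-1}\xi$. Thus $\beta$ is onto, and $U_i\subset W_i$. If $h\in U_i$, then the image of the compact set $\X_C\setminus\Xi_i$ is closed and misses $h^{-1}\xi$. So $U_i$ is open.

Finally let $y=(g,h)\Lt$. Every $\Gb$ over $\pi(y)$ is supported in $gL$. Translation by $(gl)^{-1}$ carries the fibre over $\pi(y)$ onto the fibre over $(h\phi(l))^{-1}\xi$. So $gl$ belongs to every $\Gam_i$ exactly when $h\phi(l)\in U_i$, and to some $\Gam_i$ exactly when $h\phi(l)\in W_i$. This is (\ref{fibre}). \qed

\begin{prop}\label{system}
If $\X$ has a non-singular element, then $(U_i,W_i)_{i\le m}$ is a system of windows. If in addition $\Lb$ is repetitive, then $W_i=\overline{U_i}$ and $U_i=W_i^\circ$.
\end{prop}

\pf By Proposition \ref{fibres} the set $H_0=\{h:h\phi(L)\cap\partial=\emptyset\}$ is non-empty. So the closed set $\partial$ is nowhere dense, and $H_0$ is residual. A non-singular element has the form $(\cp_y(U_i))_{i\le m}$, so some $U_i$ is non-empty.

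Let $k$ satisfy the hypothesis of (\ref{irred}). By Baire's theorem there is $h\in H_0\cap kH_0$. The fibres over $h^{-1}\xi$ and $h^{-1}k\xi$ are single points, whose $i$th components are, respectively,
\[
\cp(h^{-1}U_i)=\cp(h^{-1}W_i)\qquad\text{and}\qquad\cp(h^{-1}kU_i)=\cp(h^{-1}kW_i).
\]
By the hypothesis on $k$, each of these two sets contains the other. So the two fibres coincide, and $h^{-1}\xi=h^{-1}k\xi$. Thus $k\in K$, which proves (\ref{irred}).

Now let $\Lb$ be repetitive. The non-singular elements form an invariant set, so they are dense. Let $\beta(\Gb)=h^{-1}\xi$. Since $G\times H\to\A_d$ is open, there are non-singular $\Gb^j\to\Gb$ with $\beta(\Gb^j)=g_j(h_j^{-1}\xi)$ and $(g_j,h_j)\to(e,h)$. Replacing $\Gb^j$ by $g_j^{-1}\Gb^j$, we may assume that $g_j=e$. The convergence then takes place in some $\X_C$, so it is pointwise. For large $j$ we have
\[
e\in\Gam_i\iff e\in\Gam_i^j\iff h_j\in U_i\iff h_j\in W_i .
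\]
If $h\in W_i$, we can choose $\Gb\in\Xi_i$ and obtain $h\in\overline{U_i}$. If $h\in W_i^\circ$, we obtain $e\in\Gam_i$ for every $\Gb$ in the fibre, so $h\in U_i$. \qed

\begin{prop}\label{lattice}
If $\A_d$ has a $G$-invariant probability measure $\rho$, then $(H,\Lt)$ is a CPS and $\rho=\pi_*\theta_\T$. Such a measure exists if $S$ is relatively dense.
\end{prop}

\pf Averaging over $K$ lifts $\rho$ to a $G$-invariant probability measure $\nu$ on $\T$. This in turn lifts to a measure on $G\times H$ which is invariant under $G$ on the left and under $\Lt$ on the right. By uniqueness of Haar measure, the lift is $\theta_G\otimes\nu_H$ for some measure $\nu_H$ on $H$.

Right translation by $l\in L$ multiplies $\theta_G$ by a constant, so right translation by $\phi(l)$ multiplies $\nu_H$ by a constant. By continuity and denseness, right translation by any $h\in H$ multiplies $\nu_H$ by a constant, and these constants form a continuous positive character. So $\nu_H$ is a positive character times a Haar measure, and left translations also multiply it by constants. Each $h\in H$ therefore multiplies $\nu$ by a constant, which must be $1$ since $\nu(\T)=1$. Thus $\nu$ is $(G\times H)$-invariant.

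If $S$ is relatively dense, then $\X$ is compact, and hence so are $\A_d$ and $\T$. A cocompact discrete subgroup has finite covolume. \qed

\begin{theorem}\label{forward}
Let $\Lb$ be Meyer, let $d$ be separating, and suppose that $\A_d$ has an invariant probability measure. If there is a torus parametrization $\beta:\X\to\A_d$ with a non-singular element, then every element of $\X$ is a model multi-set. These are regular if $\beta$ is one-to-one a.e. If $\Lb$ is repetitive, the windows can be taken with $W_i=\overline{U_i}$ and $U_i=W_i^\circ$.
\end{theorem}

\pf The first and last assertions follow from Propositions \ref{fibres}, \ref{system} and \ref{lattice}. The set of $y\in\T$ for which the fibre over $\pi(y)$ has more than one point is the image of $G\times\partial$. As $\Lt$ is countable, this image is $\theta_\T$-null if and only if $\theta_H(\partial)=0$. \qed

\section{Torus parametrizations from model multi-sets}

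We now start with a model multi-set $\Lb$. In this section $H$, $L$, $\phi$, $U_i$ and $W_i$ are the given data, normalized so that (\ref{sandwich}) holds with $y=\Lt$. The next theorem follows from the two propositions after it.

\begin{theorem}\label{backward}
Every element of $\X$ is a model multi-set with the same windows as $\Lb$. For a suitable separating $d$, the hull $\A_d$ has an invariant probability measure and there is a torus parametrization $\beta:\X\to\A_d$ with a non-singular element. If $\theta_H(\partial)=0$, then $d$ may be taken to be the autocorrelation pseudo-metric, and $\beta$ is one-to-one a.e.
\end{theorem}

Define
\[
\ell(h)=\sum_{i\le m}\theta_H(hW_i\sd W_i),\qquad
K=\{k\in H:kU_i=U_i,\ kW_i=W_i\text{ for all }i\}.
\]
The function $\ell$ is continuous, symmetric and subadditive. Outside the compact set $WW^{-1}$ it takes its maximal value $c=2\sum_i\theta_H(W_i)>0$. If $\ell(k)=0$, then the open sets $kU_i\setminus W_i$ and $U_i\setminus kW_i$ are null, hence empty, and $k\in K$ by (\ref{irred}). So $K=\ell^{-1}(0)$ is compact, and every neighbourhood of $K$ contains a set $\{\ell<\epsilon\}$. It follows that $\ell(h^{-1}h')$ defines a complete metric on $H/K$ which induces the quotient topology.

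\begin{prop}\label{metric}
There is a separating $d$ with $d(l\Lb,\Lb)=\ell(\phi(l))$ for all $l\in L$. If $\theta_H(\partial)=0$, the autocorrelation pseudo-metric is such a $d$. For any such $d$, the hypotheses of Proposition \ref{identify} hold.
\end{prop}

\pf Set $d(g\Lb,g'\Lb)=\ell(\phi(g^{-1}g'))$ if $g^{-1}g'\in L$, and $d(g\Lb,g'\Lb)=c$ otherwise. If $g\Lb=\Lb$, then $g\in L$, and $\phi(g)\in K$ by (\ref{dense}) and (\ref{irred}). So $d$ is a well-defined invariant pseudo-metric. The set $UU^{-1}$ is a neighbourhood of $K$. Hence if $d(g\Lb,\Lb)$ is small enough, then $g\in L$ and the open set $\phi(g)U\cap U$ is non-empty. In that case $gS\cap S\ne\emptyset$. So $d$ is separating.

Suppose that $\theta_H(\partial)=0$. Then $U_i$, $W_i$ and $\partial$ have null boundaries, and $D(S)>0$ by (\ref{formula}). The sets $l\Lam_i\sd\Lam_i$ and $\cp(\phi(l)W_i\sd W_i)$ differ only within $\cp(\partial\cup\phi(l)\partial)$, on which $D$ vanishes. So (\ref{formula}) gives $\sum_iD(l\Lam_i\sd\Lam_i)=\ell(\phi(l))$.

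In either case, $l\xi\mapsto\phi(l)K$ extends to an $L$-equivariant isometry of $Y$ onto $H/K$. \qed

Thus we have $\pi:\T\to\A_d\cong K\backslash\T$, and $\pi_*\theta_\T$ is an invariant probability measure. Following the constructions of \cite{Sch2,BHP}, in a form close to that of \cite{KR1}, we consider the $G$-invariant relation
\[
R=\{(\Gb,y)\in\X\times\T:\cp_y(U_i)\subset\Gam_i\subset\cp_y(W_i)\text{ for all }i\}.
\]

\begin{prop}\label{graph}
The projections of $R$ to $\X$ and to $\T$ are closed and onto. If $(\Gb,y)\in R$, then $(\Gb,y')\in R$ if and only if $y'\in Ky$.
\end{prop}

\pf We first show that $R$ is closed. Let $(\Gb^j,y_j)\to(\Gb,y)$ with $(\Gb^j,y_j)\in R$. Write $y=(g,h)\Lt$ and $y_j=(g_j,h_j)\Lt$ with $(g_j,h_j)\to(g,h)$. If $h\phi(l)\in U_i$, then eventually $g_jl\in\Gam^j_i$, so $gl\in\Gam_i$. If $x\in\Gam_i$, then $x=\lim g_jl_j$ with $h_j\phi(l_j)\in W_i$. The points $(l_j,\phi(l_j))$ eventually lie in a compact set, so we may assume that $l_j=l$ is constant. Then $x=gl\in\cp_y(W_i)$.

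Let $V$ run over the relatively compact open subsets of $G$, and let $(\Gb,y)\in R$. The open sets $V\Xi$ cover $\X$, and if $\Gb\in V\Xi$ then $y$ lies in the image of $\overline V\times W$. The open images of the sets $V\times U$ cover $\T$, and if $y$ lies in such an image then $\Gb\in\overline V\Xi$. So both projections are proper, hence closed. Since $(\Lb,\Lt)\in R$, both images contain a dense orbit, and the projections are onto.

If $y'\in Ky$, then $\cp_{y'}$ and $\cp_y$ agree on all the windows. Conversely, suppose that $(\Gb,y),(\Gb,y')\in R$. Choose $g\in\supp\Gb$. Then $y=(g,h)\Lt$ and $y'=(g,h')\Lt$ for some $h,h'\in H$. By (\ref{dense}), $h^{-1}U_i\subset h'^{-1}W_i$ and $h'^{-1}U_i\subset h^{-1}W_i$ for all $i$. So $h'h^{-1}\in K$ by (\ref{irred}). \qed

\noindent{\sc Proof of Theorem \ref{backward}.} The first assertion says that $R\to\X$ is onto. Define $\beta(\Gb)=\pi(y)$ for $(\Gb,y)\in R$. By Proposition \ref{graph} this is a well-defined $G$-map with $\beta(\Lb)=\xi$. It is continuous because $R\to\X$ is a quotient map. The fibre over $\pi(y)$ is the non-empty set $\{\Gb:(\Gb,y)\in R\}$, which is a single point whenever $\cp_y(\partial)=\emptyset$. This happens for some $y$ by Baire's theorem, and for almost every $y$ if $\theta_H(\partial)=0$. \qed

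\noindent{\sc Proof of Theorem \ref{main}.} Regular model multi-sets are Meyer, and Theorem \ref{backward} gives the parametrization. For the converse, by Theorem \ref{forward} we need only check that $D(S)>0$, so that the autocorrelation pseudo-metric is separating. If $D(S)=0$, then $\A(\Lb)$ is a point, and so is $\X$, since $\beta$ is one-to-one a.e. Then $S=G$ and $G$ is discrete. But (\ref{formula}) with $H$ trivial gives $D(G)>0$, a contradiction. \qed

Theorems \ref{forward} and \ref{backward} also give a non-commutative counterpart of the characterization by almost automorphy in \cite{Auj1,Auj2}. The hulls $\A_d$ take the place of equicontinuous factors.

\begin{cor}\label{general}
A multi-set $\Lb$ is a model multi-set if and only if it is Meyer and, for some separating $d$, the hull $\A_d$ has an invariant probability measure and there is a torus parametrization $\X\to\A_d$ with a non-singular element. For relatively dense $S$ the condition on the measure may be omitted.
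\end{cor}

\noindent{\bf Remark:} Take $G=H=\mathrm{SL}_2(\R)$ and $L=\mathrm{SL}_2(\Z[\sqrt2])$, with $\phi$ the Galois conjugation. Let $W$ be the set of matrices of operator norm at most $2$. Then $\cp(W)$ is a regular model set which is not relatively dense, and its autocorrelation hull is the non-compact space $\mathrm{SO}(2)\backslash\T$. Here $K=\mathrm{SO}(2)$ is not normal, so it cannot be factored out of $H$ as it is in the Abelian theory.

\section{The Meyer hypothesis}

In this section $G$ is Abelian and written additively, $D$ is the upper density along a van Hove sequence, and $d$ is the autocorrelation pseudo-metric. The Meyer property was used in Proposition \ref{bounded} to remove the small translations allowed by the topology of $\A(\Lb)$. The next result shows that it is equivalent to being able to do so.

\begin{theorem}\label{exact}
Let $\Lb$ have FLC and relatively dense support, and let $\beta:\X(\Lb)\to\A(\Lb)$ be a torus parametrization. Then $\Lb$ is Meyer if and only if $\beta|_\Xi$ is $d$-continuous. Consequently, a multi-set with FLC and relatively dense support is a regular model multi-set if and only if it has a torus parametrization that is $d$-continuous on $\Xi$ and one-to-one a.e.
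\end{theorem}

\pf Here $\delta=D(S)>0$. One implication is part of Proposition \ref{internal}. For the other, $\beta(\Xi)$ is $d$-compact, so $-S\subset F+P_{\delta/5}$ for some finite $F$. Since $P_{\delta/5}$ is symmetric and $P_\delta\subset\Delta$, there is a finite $F'$ with
\[
\Delta+\Delta-S\subset F'+P_\delta\subset F'+\Delta .
\]
So $\Delta+\Delta-S$ is locally finite. Write $G=S+C$ with $C$ compact. Then $\Delta+\Delta\subset S+((\Delta+\Delta-S)\cap C)$, and $\Lb$ is Meyer. The last assertion follows from Theorem \ref{main}. \qed

We now construct the set of Theorem \ref{counter}. It is the vertex set of a hierarchical tiling of $\R$ whose combinatorics is that of a regular Toeplitz sequence. The lengths of the large tiles differ from integers by amounts that tend to $0$, and these errors displace only a small proportion of the vertices.

With $\tau=(1+\sqrt5)/2$, put
\[
t_n=\frac{\tau^{-n}}{20},\qquad\eta_n=\sum_{q\ge n}t_q,\qquad N_n=2^{n+3},\qquad p_n=N_0N_1\cdots N_{n-1}\qquad(n\ge0).
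\]
Note that $t_{n+2}=t_n-t_{n+1}$. On the alphabet $\{o,a,\bar a,b,\bar b\}$ define weights
\[
w_n(o)=0,\qquad w_n(a)=-w_n(\bar a)=t_n,\qquad w_n(b)=-w_n(\bar b)=t_{n+1},
\]
and substitutions $\sigma_n(x)=o^{N_n-4}\,a\,\bar a\,u(x)$, where
\[
u(o)=oo,\qquad u(a)=ob,\qquad u(\bar a)=o\bar b,\qquad u(b)=a\bar b,\qquad u(\bar b)=\bar ab .
\]
The total $w_n$-weight of the word $\sigma_n(x)$ is $w_{n+1}(x)$.

A $0$-tile of type $x$ is an interval of length $1+w_0(x)$. An $(n+1)$-tile of type $x$ is a row of $n$-tiles whose types spell $\sigma_n(x)$. Thus an $n$-tile of type $x$ contains $p_n$ $0$-tiles and has length $p_n+w_n(x)$. Number the places in $\sigma_n(x)$ from $0$ to $N_n-1$, and call all but the last four \emph{early}.

Start with the $0$-tile $[0,1]$ of type $o$. For each $n$, put the $n$-tile constructed so far in place $1$ of an $(n+1)$-tile of type $o$. In the limit we obtain a tiling of $\R$. Let $\Lam=\{\lambda_j:j\in\Z\}$ be its set of vertices, in increasing order with $\lambda_0=0$. We call $[\lambda_j,\lambda_{j+1}]$ \emph{tile $j$}.

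Let $\Omega=\varprojlim\Z/p_n\Z$, whose elements have digits $\omega_n\in\{0,\dots,N_n-1\}$, and let $\omega^0$ have all digits $1$. The $n$-tile containing tile $j$ occupies place $(\omega^0+j)_n$ in its $(n+1)$-tile. Let $c_n(j)$ be the total $w_n$-weight of the $n$-tiles that precede it there. Then $|c_n(j)|\le t_n$, and $c_n(j)=0$ if the place is early. Adding up lengths gives
\begin{equation}\label{position}
\lambda_j=j+\sum_{n\ge0}c_n(j),
\end{equation}
a finite sum for each $j$. The partial sum $\sum_{q<n}c_q(j)$ depends only on $j\bmod p_n$ and on the type of the $n$-tile containing tile $j$.

\begin{prop}\label{periods}
{\rm(i)} For each $n$ there is $R_n$ such that, if $t+\Lam$ and $\Lam$ agree on some interval of length $R_n$, then $\operatorname{dist}(t,p_n\Z)\le2\eta_n$.

{\rm(ii)} For all $n\ge0$ and $k\in\Z$ we have $d(kp_n+\Lam,\Lam)\le16\sum_{q\ge n}N_q^{-1}$.
\end{prop}

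\pf (i) The five types of $0$-tile have different lengths. In any concatenation of words $\sigma_n(x)$, the word $a\bar a$ occurs only at the places $N_n-4$, $N_n-3$. Also $\sigma_n$ is injective on letters. By induction on $n$, a large enough patch of $\Lam-\lambda_j$ around $0$ therefore determines $j\bmod p_n$ and the type of the $n$-tile containing tile $j$. So if $R_n$ is large, agreement on an interval of length $R_n$ gives $t=\lambda_j-\lambda_{j'}$, where these data are the same for $j$ and $j'$. By (\ref{position}), $|t-(j-j')|\le2\eta_n$.

(ii) Fix $r>n$ and write $j'=j+kp_n$. Call $j$ \emph{good} if tiles $j$ and $j'$ lie in the same $r$-tile and, for $n\le q<r$, both their $q$-tiles are in early places. The integers that are not good form a periodic set of density at most
\[
\frac{|k|p_n}{p_r}+8\sum_{q\ge n}N_q^{-1}.
\]
If $j$ is good, then $c_q(j)=c_q(j')$ for every $q$. For $q<n$ this holds because both $n$-tiles have type $o$. For $n\le q<r$ both numbers are $0$, and for $q\ge r$ the two $q$-tiles are the same. So $\lambda_{j'}=\lambda_j+kp_n$. Each $j$ that is not good contributes at most two points to $(kp_n+\Lam)\sd\Lam$, both within distance $1$ of $j'$. Now let $r\to\infty$. \qed

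\noindent{\sc Proof of Theorem \ref{counter}.} There are five tile lengths, so $\Lam$ is a Delone set with FLC. Every bounded patch lies in an $n$-tile of type $o$ for some $n$, and every $(n+1)$-tile contains such a tile. So $\Lam$ is repetitive. Since $n$-tiles of types $o$ and $a$ both occur, $\Lam-\Lam$ contains $p_n$ and $p_n+t_n$ for all $n$. As $t_n\to0$, the set $\Lam$ is not Meyer.

If $d(t+\Lam,\Lam)$ is small enough, then $t+\Lam$ and $\Lam$ agree on some interval of length $R_n$. So Proposition \ref{periods} shows that the sets $p_n\Z+(-\epsilon,\epsilon)$ form a neighbourhood basis of $0$ for the autocorrelation topology on $\R$. Hence $\A(\Lam)$ is the solenoid $\varprojlim\R/p_n\Z$. By Proposition \ref{periods}(i), the map $t+\Lam\mapsto t\in\A(\Lam)$ is uniformly continuous for the local uniformity. It extends to a torus parametrization $\beta$, which is onto since $\X(\Lam)$ is compact.

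Each $z\in\A(\Lam)$ determines a pair $(s,\omega)\in[0,1)\times\Omega$ with the following property: if $-x_k\to z$, then $x_k=j_k+s_k$ with $j_k\in\Z$, $s_k\to s$ and $\omega^0+j_k\to\omega$. Under Haar measure the digits of $\omega$ are independent and uniformly distributed. So for almost every $z$ we have
\begin{equation}\label{generic}
1\le\omega_q\le N_q-6\quad\text{for infinitely many }q .
\end{equation}

Fix such a $z$. Any element of $\beta^{-1}(z)$ is a limit of sets $\Lam-x_k$ with $-x_k\to z$. Let $q$ be as in (\ref{generic}). For large $k$, tile $j_k$ lies in the middle one of three consecutive $q$-tiles of type $o$, at a position determined by $\omega$. Hence $(\Lam-\lambda_{j_k})\cap[-p_q,p_q]$ and $\sum_{n<q}c_n(j_k)$ are eventually constant, with values determined by $\omega$. The rest of the sum in (\ref{position}) is at most $\eta_q$ in absolute value. Letting $q\to\infty$, we see that $\Lam-\lambda_{j_k}$ and $\lambda_{j_k}-j_k$ converge to limits that depend only on $\omega$. Therefore the limit of
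\[
\Lam-x_k=(\Lam-\lambda_{j_k})+(\lambda_{j_k}-j_k-s_k)
\]
depends only on $z$, and $\beta^{-1}(z)$ is a single point. \qed

\noindent{\bf Remark:} Propositions 4.1 and 4.2 of \cite{LM} (arXiv version) are stated under FLC alone. The example shows that they need the Meyer property. Our $\Lam$ is non-singular, because $\omega^0$ satisfies (\ref{generic}). Either proposition would then place a coset of some $p_n\Z$ inside $\Lam$, and an FLC set containing such a coset is Meyer. The step that needs the Meyer property is the passage from convergence in the local topology to exact agreement on compact sets; compare \cite[Fact 4]{BLM}. The main theorem of \cite{LM} assumes that property and is not affected.

\begin{thebibliography}{99}

\bibitem{Auj1} J.-B. Aujogue, On embedding of repetitive Meyer multiple sets into model multiple sets, arXiv:1405.3013.

\bibitem{Auj2} J.-B. Aujogue, A short proof of the characterization of model sets by almost automorphy, arXiv:1604.01377.

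\bibitem{BLM} M. Baake, D. Lenz and R. V. Moody, Characterization of model sets by dynamical systems, {\em Ergodic Theory Dynam. Systems} {\bf 27} (2007), 341--382.

\bibitem{BM} M. Baake and R. V. Moody, Weighted Dirac combs with pure point diffraction, {\em J. Reine Angew. Math.} {\bf 573} (2004), 61--94.

\bibitem{BHP} M. Bj\"orklund, T. Hartnick and F. Pogorzelski, Aperiodic order and spherical diffraction, I: auto-correlation of regular model sets, {\em Proc. London Math. Soc.} {\bf 116} (2018), 957--996.

\bibitem{CDGJ} M. I. Cortez, J. Drewlo, J. G\'omez and T. J\"ager, Constructing Toeplitz arrays via cut and project schemes, arXiv:2512.19921.

\bibitem{Hru} E. Hrushovski, Beyond the Lascar group, arXiv:2011.12009.

\bibitem{KS} J. Kellendonk and L. Sadun, Meyer sets, topological eigenvalues, and Cantor fiber bundles, {\em J. London Math. Soc.} {\bf 89} (2014), 114--130.

\bibitem{KR1} G. Keller and C. Richard, Dynamics on the graph of the torus parametrization, {\em Ergodic Theory Dynam. Systems} {\bf 38} (2018), 1048--1085.

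\bibitem{KR2} G. Keller and C. Richard, Periods and factors of weak model sets, arXiv:1702.02383.

\bibitem{LM} J.-Y. Lee and R. V. Moody, A characterization of model multi-colour sets, {\em Ann. Henri Poincar\'e} {\bf 7} (2006), 125--143.

\bibitem{LRS} D. Lenz, C. Richard and N. Strungaru, Which Meyer sets are regular model sets? A characterization via almost periodicity, arXiv:2410.22536.

\bibitem{Mac} S. Machado, The definitions of approximate lattices, arXiv:2310.10256.

\bibitem{Moo} R. V. Moody, Uniform distribution in model sets, {\em Canad. Math. Bull.} {\bf 45} (2002), 123--130.

\bibitem{Sch1} M. Schlottmann, Cut-and-project sets in locally compact Abelian groups, in {\em Quasicrystals and Discrete Geometry}, Fields Inst. Monogr. {\bf 10}, AMS, 1998, 247--264.

\bibitem{Sch2} M. Schlottmann, Generalized model sets and dynamical systems, in {\em Directions in Mathematical Quasicrystals}, CRM Monogr. Ser. {\bf 13}, AMS, 2000, 143--159.

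\end{thebibliography}

\end{document}
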